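# A comparison principle for second-order equations on multi-dimensional junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a comparison principle for semicontinuous viscosity solutions of nonconvex, possibly degenerate, second-order equations on $N$ half-spaces glued along their boundaries. The junction condition is of nonlinear Kirchhoff or Kirchhoff–Ventcell type. The operators on different half-spaces are unrelated and have variable coefficients. Each is either elliptic or coercive in the normal direction. This solves the parabolic problem on networks left open by Barles, Ley and Topp, and extends their theorem to every dimension. It also gives comparison for fully nonlinear oblique transmission problems with Lipschitz variable coefficients and curved interfaces, a question raised by Erneta. The proof uses a singular penalization that, like the vertex test function of Imbert and Monneau, replaces the usual quadratic one.

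## 1. Introduction

Let $\mathcal S$ consist of $N\ge1$ half-lines glued at a point $O$. We write $x$ both for a point of $\mathcal S$ and for its distance to $O$. The junction is $J=\mathbb R^m\times\mathcal S$, with $m\geq 1$. Its points are $X=(\xi,x)$ and $Y=(\zeta,y)$. It has *pages* $J_i\simeq\mathbb R^m\times[0,\infty)$ and a *binding* $\Gamma=\mathbb R^m\times\{O\}$. Time, when present, is one of the coordinates of $\xi$. We study

$$
F_i(X,u,Du,D^2u)=0\ \text{ in }J_i\setminus\Gamma,\qquad
B(\xi,u,D'u,\partial u,D'^2u)=0\ \text{ on }\Gamma. \tag{P}
$$

Here $D'$ is the derivative in $\xi$, and $\partial u=(\partial_1u,\dots,\partial_Nu)$ collects the inward normal derivatives.

### Previous results

* **No diffusion at the binding.** Imbert and Monneau [IM] proved comparison for quasi-convex first-order equations. Lions and Souganidis [LS] treated nonconvex Hamiltonians with Kirchhoff conditions. Imbert and Nguyen [IN], and a remark in [LS], allow second-order terms that vanish on $\Gamma$.
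* **One-dimensional networks.** Barles, Ley and Topp [BLT] proved comparison for the *stationary* equations $\lambda u-a_i(x)u_{xx}+H_i(x,u_x)=0$, when each edge is diffusive or coercive at the vertex; see also [W]. They leave the parabolic and multi-dimensional cases open, and write that the parabolic version "requires new ideas". Uniformly parabolic quasilinear equations have a classical theory [Q].
* **One page.** Barles and Chasseigne [BC] treated Ventcell boundary conditions for equations that are first-order and normally coercive, or normally elliptic. They build on [FIM].
* **Two uniformly elliptic pages.** Comparison is known for flat interfaces and constant coefficients, by De Silva, Ferrari and Salsa [DFS], Soria-Carro and Stinga [SS], and, for nonlinear oblique conditions, Erneta [Er]. Erneta leaves variable coefficients open: "The only missing ingredient is a comparison principle".

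We allow at once any $N$ and $m$, diffusion that does not vanish at $\Gamma$, pages of different types, variable coefficients, and diffusion along $\Gamma$. To my knowledge, the result is new already for the parabolic equation on a network, and for two uniformly elliptic pages.

### Method

The key idea of [IM] is to replace $|X-Y|^2$, in the doubling of variables, by a *vertex test function* built from the equations, so that the two viscosity inequalities become compatible. Their function is assembled from the expressions $p'\cdot(\xi-\zeta)+p_ix-p_jy$, with slopes at which the Hamiltonians take a common value.

We also replace the quadratic penalization, in two stages.

1. In §4 we build a singular penalization whose shape on each page depends on the equation there. Compatibility holds only up to a positive factor, which may depend on the control. This factor, a change of time, absorbs the variable coefficients. The maximum is thereby forced onto $\Gamma\times\Gamma$.
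2. In §§5–6 we replace the singular function there by $\varphi(\xi)-\psi(\zeta)+p_ix-q_jy$. The slopes are chosen so that all the coercive Hamiltonians lie between the subsolution and supersolution levels.

Several other ideas are borrowed. The analysis of critical slopes follows [LS]. That diffusive pages drop out of the junction inequality was observed in [BLT]. Two distinct base points on the boundary are used in [FIM, BC]. The matrix estimate for uniformly elliptic pages adapts one of Ishii and Lions [IL].

## 2. Statements

Write $P=(p',p)$ and $Q=(q',q)$ in $\mathbb R^m\times\mathbb R$, and $\mathbf p=(p_1,\dots,p_N)$, $\mathbf 1=(1,\dots,1)$. The index $n$ denotes the normal coordinate. Fix $L,\nu>0$ and a modulus of continuity $\omega$.

An *Isaacs operator* has the form

$$
F=\inf_\alpha\sup_\beta E^{\alpha\beta},\qquad
E^{\alpha\beta}(X,r,P,M)=-\operatorname{tr}\big(\sigma\sigma^T(X)M\big)+H(X,r,P).
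$$

We require that each matrix $\sigma=\sigma^{\alpha\beta}$ is $L$-Lipschitz with $|\sigma|\le L$. Each $H=H^{\alpha\beta}$ is nondecreasing in $r$, satisfies $|H(X,0,0)|\le L$, and satisfies

$$
|H(X,r,P)-H(Y,s,Q)|\le L\big(|r-s|+|P-Q|+|X-Y||P|\big)+(1+|r|)\,\omega(|X-Y|). \tag{1}
$$

We denote by $\sigma'$ the tangential rows of $\sigma$, and by $\sigma^n$ its normal row.

**Each page is assumed to be of one of three types.**

**(E) Normally elliptic.** $F_i$ is an Isaacs operator, and $|\sigma^n|^2\ge\nu$ on $\Gamma$ for all $\alpha,\beta$.

**(C) Normally coercive.** $F_i$ is an Isaacs operator and, for all $\alpha,\beta$,

$$
\sigma^n=0\ \text{ and }\ H(\cdot,0,(0,p))\ge\nu|p|-L\ \text{ on }\Gamma,\qquad
|\sigma^n(\xi,x)-\sigma^n(\zeta,x)|\le Lx|\xi-\zeta|.
$$

The last condition is automatic if $\sigma^n$ is independent of $\xi$, or is uniformly $C^{1,1}$. The tangential diffusion $\sigma'$ need not vanish.

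**(U) Uniformly elliptic in a block.** $F_i$ depends on $M$ only through a principal submatrix $M_I$ with $n\in I$. It is nondecreasing in $r$, and $|F_i(X,0,0,0)|\le L$. Moreover,

$$
F_i(X,r,P,M+\tilde M)\le F_i(X,r,P,M)-\nu\operatorname{tr}\tilde M_I\qquad\text{for }\tilde M\ge0,
$$

and $|F_i(X,r,P,M)-F_i(Y,s,Q,\tilde M)|$ is at most the right side of (1) plus $L|M_I-\tilde M_I|+L|X-Y||M_I|$.

We call pages of type (E) or (U) *diffusive*.

**The junction operator is assumed to be of one of two types.**

**(K1)** $B$ is an Isaacs operator in the variables $\xi$, $r$, $(p',\mathbf p)$ and the $m\times m$ Hessian. Its Hamiltonians satisfy
$$H(\xi,r,p',\mathbf p+he_i)\le H(\xi,r,p',\mathbf p)-\nu h\qquad(h\ge0,\ 1\le i\le N).$$

**(K2)** $B=B(r,\mathbf p)$ is continuous, nondecreasing in $r$, and strictly decreasing in each $p_i$. It tends to $+\infty$ when any one $p_i\to-\infty$. This is the hypothesis of [BLT].

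We use the notion of solution of [LS, BLT]. Let $C^2(J)$ be the space of continuous functions that are $C^2$ on each closed page. A locally bounded upper semicontinuous (usc) function $u$ is a *subsolution* if, at every local maximum of $u-\phi$ with $\phi\in C^2(J)$,

$$
F_i\le0\ \text{ if the point is in }J_i\setminus\Gamma,\qquad \min\{B,F_1,\dots,F_N\}\le0\ \text{ if it is in }\Gamma.
$$

The operators are evaluated at the value of $u$ and the derivatives of $\phi$. Lower semicontinuous (lsc) *supersolutions* are defined symmetrically, with $\max\{B,F_1,\dots,F_N\}\ge 0$ on $\Gamma$.

For $\eta>0$, we call $u$ an *$\eta$-strict* subsolution if it is a subsolution after replacing $F_i$ by $F_i+\eta$, and $\mathbf p$ by $\mathbf p-\eta\mathbf 1$ in $B$.

**Theorem 1.** *Let $u$ be an $\eta$-strict subsolution and $v$ a supersolution of (P) in an open subset of $J$. Then $u-v$ has no positive local maximum.*

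This theorem is local: the hypotheses are used only near the point considered.

Call (P) *parabolic* if the following hold: $\xi=(t,x')$; no operator involves second derivatives containing $\partial_t$; $F_i=u_t+F_i^0$ with $F_i^0$ independent of $u_t$; and $B$ is nondecreasing in $u_t$. In particular, $B$ may be independent of $u_t$.

**Theorem 2.** *Let $u$ be a bounded subsolution and $v$ a bounded supersolution in an open set $\Omega\subset J$, semicontinuous up to the boundary. Then $u\le v$ in $\Omega$ in each of the following cases.*

*(a) Each $F_i-\lambda r$ is nondecreasing in $r$ for some $\lambda>0$, and $u\le v$ on $\partial\Omega$.*

*(b) (P) is parabolic, $\Omega\subset\{0<t<T\}$, and $u\le v$ on $\partial\Omega\cap\{t<T\}$.*

*The same holds with $\mathcal S$ replaced by a finite network.*

For example, consider on a finite network

$$
u_t-\sigma_i(x)^2u_{xx}+H_i(x,u_x)=0\ \text{ on the edges},\qquad B(u,\partial u)=0\ \text{ at the interior vertices}.
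$$

Assume the hypotheses of [BLT]: $\sigma_i$ is Lipschitz, $H_i$ satisfies (1) and is linearly coercive if $\sigma_i$ vanishes at the vertex, and $B$ satisfies (K2). Take $m=1$ and $\xi=t$. Each edge is then of type (E) or (C), so Theorem 2(b) is the parabolic comparison principle left open there.

**Theorem 3.** *Let (P) be parabolic. In case (K2), assume that for each $r$ there is $K$ with $B(r,K\mathbf 1)\le0$. For each bounded uniformly continuous $u_0$, there is a unique bounded continuous solution in $\{0\le t<T\}$ with initial value $u_0$. The solutions obtained by adding a spatial viscosity $-\delta\Delta u$ on each page converge to it locally uniformly as $\delta\to0$.*

**Theorem 4.** *Let $\Omega\subset\mathbb R^{m+1}$ be bounded and open. Let a relatively closed $C^{2,1}$ hypersurface $\Sigma$ separate it into two sides $\Omega^\pm$, with unit normal $\mathbf n$ pointing into $\Omega^+$. Let $F^\pm$ satisfy (U) with $M_I=M$. Let $\mathcal G(X,P^+,P^-)$ satisfy (1) and*

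$$
\mathcal G(X,P^++h\mathbf n,P^--h'\mathbf n)\le\mathcal G(X,P^+,P^-)-\nu(h+h')\qquad(h,h'\ge0).
$$

*Let $u$ be a subsolution and $v$ a supersolution of*

$$
F^\pm(X,u,Du,D^2u)=0\ \text{ in }\Omega^\pm,\qquad \mathcal G(X,Du^+,Du^-)=0\ \text{ on }\Sigma,
$$

*both bounded and semicontinuous on $\overline\Omega$. If $u\le v$ on $\partial\Omega$, then $u\le v$ in $\Omega$.*

After a change of sign convention, this covers the problem of [Er] with interpolation parameter $\theta>0$, Lipschitz variable coefficients and continuous right-hand sides.

## 3. Preliminaries

**Lemma 5.** *There is $c>0$ with the following property. If $u$ is $\eta$-strict, $0\le\psi\in C^2(J)$ and $|D\psi|+|D^2\psi|\le c\eta$, then $u-\psi$ is $\eta/2$-strict.*

*Proof.* If $\phi$ tests $u-\psi$, then $\phi+\psi$ tests $u$. The $F_i$ are nondecreasing in $r$ and Lipschitz in $(P,M)$, which gives the page inequalities. For $c\le1/4$ we have, componentwise,
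$$\partial\phi-\tfrac\eta2\mathbf 1\ge\partial(\phi+\psi)-\eta\mathbf 1+\tfrac\eta4\mathbf 1 .$$
This suffices for (K2). For (K1) it gains $N\nu\eta/4$, which absorbs the tangential derivatives of $\psi$ when $c$ is small. ∎

We prove Theorem 1 by contradiction. The classical case of a maximum off $\Gamma$ is recalled at the end of §4. Suppose, then, that $u-v$ has a local maximum $\mathfrak m>0$ at $0\in\Gamma$.

By Lemma 5 we may subtract a small multiple of $|\xi|^2+x^2$ from $u$ and rename $\eta$. We may thus assume that $0$ is the only maximum point of $u-v$ on

$$
\Pi=\{|\xi|\le\rho,\ x\le\rho\},\qquad \rho\le1 .
$$

Let $|u|,|v|\le R$ on $\Pi$. Constants $C$ may depend on the data and on $R,\rho,\eta$, but not on $\alpha,\beta$ or on the parameters $\varepsilon,\delta$ below.

Decrease $\rho$ and $\nu$ if necessary. Then, for $X\in\Pi$ and $|r|\le R$, we have $|\sigma^n|^2\ge\nu$ on (E) pages, and

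$$
H(X,r,P)\ge\nu|p|-C(1+|p'|)\qquad\text{on (C) pages}, \tag{2}
$$

$$
\pm F_i(X,r,P,M\mp\Lambda e_n\otimes e_n)\ge\nu\Lambda-C(1+|P|+|M|)\qquad\text{on diffusive pages, for }\Lambda\ge0. \tag{3}
$$

On (U) pages, $|M|$ may be replaced by $|M_I|$ in (3).

The next two lemmas express compatibility up to a positive factor.

**Lemma 6.** *Suppose real numbers satisfy $\tilde E^{\alpha\beta}\le\mu^{\alpha\beta}E^{\alpha\beta}+e$ with $\mu^{\alpha\beta}\ge\frac12$. If $\inf\sup E^{\alpha\beta}\le-\eta/2$ and $\inf\sup\tilde E^{\alpha\beta}\ge0$, then $e\ge\eta/8$.*

*Proof.* Choose $\alpha$ with $\sup_\beta E^{\alpha\beta}\le-\eta/4$. Then $0\le\sup_\beta\tilde E^{\alpha\beta}\le e-\eta/8$. ∎

**Lemma 7.** *On a (C) page, for each $K\ge0$ there are $K_1,C$ with the following property. If $X,Y\in\Pi$, $|X-Y|\le d$, $-R\le s\le r\le R$ and $|p-q|\le Kd|p|$, then*

$$
H(Y,s,Q)-(1+K_1d)\,H(X,r,P)\le C\big(|p'-q'|+d(1+|p'|)+\omega(d)\big).
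$$

*Proof.* By monotonicity in $r$ and (1),
$$H(Y,s,Q)-H(X,r,P)\le L(K+1)d|p|+L|p'-q'|+Ld|p'|+(1+R)\omega(d).$$
Take $K_1=L(K+1)/\nu$ and use (2) to bound $-K_1dH(X,r,P)$. ∎

**Lemma 8.** *On a diffusive page, for $\kappa\in[1,3]$ and $|c|\le\rho/2$, put*

$$
w(x)=\max_{|\xi|\le\rho}\Big\{u(\xi,x)-\frac{\kappa|\xi-c|^2}{2\varepsilon^2}\Big\},\qquad
\tilde w(x)=\min_{|\xi|\le\rho}\Big\{v(\xi,x)+\frac{\kappa|\xi-c|^2}{2\varepsilon^2}\Big\}.
$$

*For small $\varepsilon$, $0\le x_0\le\rho/2$ and $x_0\le x\le x_0+\varepsilon$,*

$$
w(x)\le w(x_0)+\frac C\varepsilon(x-x_0),\qquad \tilde w(x)\ge\tilde w(x_0)-\frac C\varepsilon(x-x_0).
$$

*Proof.* We have $|w|\le R$. Every maximizing $\xi$ satisfies $|\xi-c|\le2\sqrt R\,\varepsilon<\rho/2$. For $\Lambda\ge2R$, let
$$\chi(x)=w(x_0)+\Lambda(2\tau-\tau^2),\qquad \tau=(x-x_0)/\varepsilon .$$
Then $w\le\chi$ at both ends of $[x_0,x_0+\varepsilon]$.

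If $w-\chi$ had a positive maximum on this interval, then $\kappa|\xi-c|^2/(2\varepsilon^2)+\chi(x)$ would test $u$ at a point off $\Gamma$. By (3), this would give
$$2\nu\Lambda\varepsilon^{-2}\le C(\varepsilon^{-2}+\Lambda\varepsilon^{-1}).$$
This is false for a fixed large $\Lambda$ and all small $\varepsilon$. Hence $w\le\chi$, which proves the first bound. The proof for $\tilde w$ is symmetric. ∎

We also use the theorem on sums [CIL, Theorem 3.2]. Let $w$ be usc and $\tilde w$ lsc in Euclidean space, and let $w(Z)-\tilde w(\tilde Z)-|Z-\tilde Z|^2/(2\varepsilon^2)$ have an interior local maximum. Then the closed superjet of $w$ and the closed subjet of $\tilde w$ contain elements with gradient $(Z-\tilde Z)/\varepsilon^2$ and Hessians $M,\tilde M$ such that

$$
\|M\|,\|\tilde M\|\le3\varepsilon^{-2},\qquad
\langle Mz,z\rangle-\langle\tilde M\tilde z,\tilde z\rangle\le3\varepsilon^{-2}|z-\tilde z|^2\quad\text{for all }z,\tilde z. \tag{4}
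$$

## 4. The penalization

For $x,y\in\mathcal S$ define

$$
g(x,y)=\begin{cases}
0&\text{if }x=y\text{ in }\mathcal S,\\
(\log x-\log y)^2&\text{if }x,y\ne O\text{ lie on the same edge, of type (C)},\\
+\infty&\text{otherwise.}
\end{cases}
$$

The penalization is

$$
G_\varepsilon(X,Y)=\frac{d(X,Y)^2}{2\varepsilon^2},\qquad d(X,Y)^2=|\xi-\zeta|^2+g(x,y).
$$

It is lsc and vanishes on the diagonal. If $X,Y\in\Pi$ and $d(X,Y)<\infty$, then both points lie on $\Gamma$, or both lie in one open page. In either case $|X-Y|\le d(X,Y)$.

Call $(X,Y)$ an *$\varepsilon$-maximizer* if, for some $(a,b)\in\mathbb R^{2m}$ with $|(a,b)|\le\varepsilon$, it maximizes

$$
\Phi(X,Y)=u(X)-v(Y)-G_\varepsilon(X,Y)-a\cdot\xi-b\cdot\zeta\qquad\text{on }\Pi^2 .
$$

As $\varepsilon\to0$, uniformly over $\varepsilon$-maximizers,

$$
X,Y\to0,\qquad d(X,Y)=o(\varepsilon),\qquad u(X)-v(Y)\to\mathfrak m. \tag{5}
$$

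Indeed, $\Phi(X,Y)\ge\Phi(0,0)=\mathfrak m$ gives $d\le C\varepsilon$. Along any sequence with $(X,Y)\to(Z,Z)$,
$$\mathfrak m\le\liminf\big(u(X)-v(Y)-G_\varepsilon\big)\le\limsup\big(u(X)-v(Y)\big)\le(u-v)(Z)\le\mathfrak m ,$$
and (5) follows. From now on, $o(1)$ refers to $\varepsilon\to0$ and is uniform in all other choices.

**Proposition 9 (compatibility).** *For small $\varepsilon$, every $\varepsilon$-maximizer lies in $\Gamma\times\Gamma$.*

*Proof.* Otherwise both points lie in one open page $J_i\setminus\Gamma$. By (5) they are interior to $\Pi$.

**Type (C).** Use the coordinates $(\xi,\log x)$, in which $G_\varepsilon$ is the usual quadratic penalization. The operator $E^{\alpha\beta}$, evaluated at a gradient $(p',\pi)$ and a Hessian $M$ in these coordinates, becomes

$$
\hat E=-\operatorname{tr}(\hat\sigma\hat\sigma^TM)+|\hat\sigma^n|^2\pi+H\big(X,r,(p',\pi/x)\big),\qquad
\hat\sigma=\begin{pmatrix}\sigma'\\ \sigma^n/x\end{pmatrix}.
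$$

For $x\le1$, the matrix $\hat\sigma$ is bounded and Lipschitz in $(\xi,\log x)$. In $\xi$ this is part of (C). In $\log x$ it follows from $|\sigma^n|\le Lx$ and $x\partial_x(\sigma^n/x)=\partial_x\sigma^n-\sigma^n/x$.

Put $d=d(X,Y)$. The theorem on sums gives matrices $M,\tilde M$ satisfying (4), and gradients $(p',\pi)$ for $u$ and $(q',\pi)$ for $v$, with
$$|\pi|\le d/\varepsilon^2,\qquad |p'|\le d/\varepsilon^2+\varepsilon,\qquad |p'-q'|\le2\varepsilon .$$
The normal slopes $p=\pi/x$ and $q=\pi/y$ satisfy $|p-q|\le(e^d-1)|p|\le2d|p|$.

Take $\mu=1+K_1d$ from Lemma 7 with $K=2$. Apply (4) to the columns of $\sqrt\mu\,\hat\sigma(X)$ and $\hat\sigma(Y)$:

$$
\mu\operatorname{tr}\big(\hat\sigma\hat\sigma^T(X)M\big)-\operatorname{tr}\big(\hat\sigma\hat\sigma^T(Y)\tilde M\big)
\le3\varepsilon^{-2}\big|\sqrt\mu\,\hat\sigma(X)-\hat\sigma(Y)\big|^2\le Cd^2/\varepsilon^2 .
$$

Also $\big(|\hat\sigma^n(Y)|^2-\mu|\hat\sigma^n(X)|^2\big)\pi\le Cd^2/\varepsilon^2$. Lemma 7 and (5) now give
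$$\hat E[v]\le\mu\hat E[u]+o(1),$$
where the brackets indicate evaluation at the corresponding jet. This contradicts Lemma 6.

**Diffusive pages: the common step.** Here the two points have the same normal coordinate $\hat x>0$. For $\delta>0$, maximize

$$
u(X)-v(Y)-\frac{|\xi-\zeta|^2}{2\varepsilon^2}-a\cdot\xi-b\cdot\zeta-\frac{(x-y)^2}{2\delta}-(x-\hat x)^4
$$

on $(\Pi\cap J_i)^2$. The maximum is at least $\max\Phi$. Hence, as $\delta\to0$, every limit of maximum points is an $\varepsilon$-maximizer with $x=y=\hat x$.

Fix $\delta$ small, depending on $\varepsilon$, and let $(X,Y)$ now denote a maximum point. Both points are interior, $r=u(X)>s=v(Y)$, and $D:=|X-Y|=o(\varepsilon)$.

Put $p=(x-y)/\delta$. Take $w$ from Lemma 8 with $\kappa=1$ and $c=\zeta-\varepsilon^2a$. The function $w-(\cdot-y)^2/(2\delta)-(\cdot-\hat x)^4$ has a maximum at $x$. Comparing with points to the left of $x$ gives $p+4(x-\hat x)^3\le C/\varepsilon$. The same argument for $v$ gives $p\ge-C/\varepsilon$. Thus $|p|\le C/\varepsilon$.

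Apply the theorem on sums in the variables $(\xi,\varepsilon x/\sqrt\delta)$. The derivatives of the quartic term vanish as $\delta\to0$, and $F_i$ is Lipschitz in $(P,M)$. For small $\delta$ we therefore obtain

$$
F_i(X,r,P,M)\le-\eta/2,\qquad F_i(Y,s,Q,\tilde M)\ge0,\qquad |P|,|Q|\le C/\varepsilon,\qquad|P-Q|\le2\varepsilon. \tag{6}
$$

Moreover, $|\langle Mh,h\rangle|$ and $|\langle\tilde Mh,h\rangle|$ are at most $3\varepsilon^{-2}|h|^2$ when $h_n=0$, and

$$
\langle Mz,z\rangle-\langle\tilde M\tilde z,\tilde z\rangle\le3\varepsilon^{-2}|z-\tilde z|^2\qquad\text{whenever }z_n=\tilde z_n. \tag{7}
$$

**Type (E).** For each $\alpha,\beta$, set $\sqrt\mu=|\sigma^n(Y)|/|\sigma^n(X)|$. Let $\mathcal R$ be the plane rotation taking the direction of $\sigma^n(X)$ to that of $\sigma^n(Y)$; it is the identity if these directions agree. Since $|\sigma^n|^2\ge\nu$,
$$|\mu-1|+|\mathcal R-\mathrm{Id}|\le CD .$$

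The matrices $\sqrt\mu\,\sigma(X)\mathcal R$ and $\sigma(Y)$ have the same normal row. So (7) applies to their columns and gives

$$
\mu\operatorname{tr}\big(\sigma\sigma^T(X)M\big)-\operatorname{tr}\big(\sigma\sigma^T(Y)\tilde M\big)\le CD^2/\varepsilon^2 .
$$

By (1) and (6),
$$H(Y,s,Q)-\mu H(X,r,P)\le C\big(\varepsilon+D/\varepsilon+\omega(D)\big).$$
Both right sides are $o(1)$, contradicting Lemma 6.

**Type (U).** Restrict all matrices and vectors to the block $I$. By (7), $M\le\tilde M$. Put $\tau=\operatorname{tr}(\tilde M-M)$.

Let $z,h$ be unit vectors with $h_n=0$. Applying (7) to $(z+th,z)$ gives
$$2t\langle Mz,h\rangle\le\tau+6t^2/\varepsilon^2\qquad\text{for all real }t .$$
Hence $|\langle Mz,h\rangle|\le\sqrt{6\tau}/\varepsilon$. The pair $(z,z+th)$ gives the same bound for $\tilde M$. This controls all entries except $M_{nn}$ and $\tilde M_{nn}$. For those, (3) and (6) give

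$$
-C(1+\sqrt\tau)/\varepsilon\le M_{nn}\le\tilde M_{nn}\le C(1+\sqrt\tau)/\varepsilon .
$$

So $|M|\le C(1+\sqrt\tau)/\varepsilon$. By (U), (6) and Young's inequality,

$$
\frac\eta2\le-\nu\tau+C\Big(\varepsilon+\frac{D(1+\sqrt\tau)}\varepsilon+\omega(D)\Big)
\le C\Big(\varepsilon+\frac D\varepsilon+\frac{D^2}{\varepsilon^2}+\omega(D)\Big)=o(1).
$$

This is a contradiction. ∎

**A maximum off $\Gamma$.** Make the maximum strict and use the ordinary penalization $|X-Y|^2/(2\varepsilon^2)$. Then $|X-Y|=o(\varepsilon)$, (6) holds, and (7) holds for all $z,\tilde z$. For Isaacs operators, the estimate for type (E) applies with $\mu=1$ and $\mathcal R=\mathrm{Id}$, and needs no ellipticity. The estimate for type (U) is unchanged. This proves Theorem 1 off $\Gamma$.

## 5. Separation of variables at the binding

Fix a small $\varepsilon$ and put $k=3/\varepsilon^2$. For $\xi,\zeta\in\mathbb R^m$ and $x,y\le\rho$, define

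$$
u^\sharp(\xi,x)=\max_{|\tilde\xi|\le\rho}\Big\{u(\tilde\xi,x)-\frac k2|\xi-\tilde\xi|^2\Big\},\qquad
v_\flat(\zeta,y)=\min_{|\tilde\zeta|\le\rho}\Big\{v(\tilde\zeta,y)+\frac k2|\zeta-\tilde\zeta|^2\Big\},
$$

$$
W(\xi,\zeta)=\max_{x,y\le\rho}\Big\{u^\sharp(\xi,x)-v_\flat(\zeta,y)-\frac{g(x,y)}{2\varepsilon^2}\Big\},\qquad
W_0(\xi,\zeta)=u^\sharp(\xi,O)-v_\flat(\zeta,O).
$$

Then $W\ge W_0$, and both functions are semiconvex. The function $f=W-\frac k2|\xi-\zeta|^2$ is semiconvex and tends to $-\infty$ quadratically.

Let $\mathcal K$ be the compact set of points $z=(\xi,\zeta)$ that maximize $f(z)-\ell\cdot z$ for some $\ell=(a,b)$ with $|\ell|\le\varepsilon$.

**Lemma 10.** *The set $\mathcal K$ has positive measure. If $z\in\mathcal K$, any pair $((\tilde\xi,x),(\tilde\zeta,y))$ realizing $W(z)$ is an $\varepsilon$-maximizer. In particular, $W=W_0$ on $\mathcal K$.*

*Proof.* The first claim is Jensen's argument. Let $f+\frac\Lambda2|z|^2$ be convex. At a point of $\mathcal K$, $f$ is differentiable with $Df=\ell$. Let $z_1,z_2\in\mathcal K$ have slopes $\ell_1,\ell_2$. For every $z$,

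$$
f(z_2)+\ell_2\cdot(z-z_2)-\tfrac\Lambda2|z-z_2|^2\le f(z)\le f(z_2)+\ell_2\cdot(z_1-z_2)+\ell_1\cdot(z-z_1).
$$

Thus $(\ell_2-\ell_1)\cdot(z-z_1)\le\frac\Lambda2|z-z_2|^2$. Letting $z$ range over the sphere $|z-z_1|=|z_1-z_2|$ gives $|\ell_1-\ell_2|\le2\Lambda|z_1-z_2|$. So $Df$ is a Lipschitz map of $\mathcal K$ onto a ball, and $|\mathcal K|>0$.

For the second claim, completing the square gives

$$
\begin{aligned}
&\min_{\xi,\zeta}\Big\{\frac k2\big(|\tilde\xi-\xi|^2+|\xi-\zeta|^2+|\zeta-\tilde\zeta|^2\big)+a\cdot\xi+b\cdot\zeta\Big\}\\
&\qquad=\frac{|\tilde\xi-\tilde\zeta|^2}{2\varepsilon^2}+\frac{2a+b}3\cdot\tilde\xi+\frac{a+2b}3\cdot\tilde\zeta+\text{const}.
\end{aligned}
$$

The new linear term has norm at most $|\ell|$. Exchanging the order of the maximizations shows that the pair is an $\varepsilon$-maximizer. Proposition 9 then gives $x=y=O$, so $W(z)=W_0(z)$. ∎

By Alexandrov's theorem, a semiconvex function has a second-order Taylor expansion almost everywhere [CIL, Theorem A.2]. Choose a density point $z_0=(\xi_0,\zeta_0)\in\mathcal K$ at which both $W$ and $W_0$ have one.

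Since $W-W_0\ge0$ vanishes at $z_0$, its Taylor polynomial there is a nonnegative quadratic form. If this form were nonzero, $W-W_0$ would be positive on a truncated open cone with vertex $z_0$. That is impossible at a density point of $\mathcal K$. Therefore

$$
W(z)=W_0(z)+o(|z-z_0|^2)\qquad\text{as }z\to z_0. \tag{8}
$$

Let $p',A$ be the gradient and Hessian of $u^\sharp(\cdot,O)$ at $\xi_0$. Let $q',\tilde A$ be those of $v_\flat(\cdot,O)$ at $\zeta_0$. Since $z_0\in\mathcal K$, we have $p'=k(\xi_0-\zeta_0)+a$ and $q'=k(\xi_0-\zeta_0)-b$, and

$$
\langle Ah,h\rangle-\langle\tilde A\tilde h,\tilde h\rangle\le k|h-\tilde h|^2\qquad\text{for all }h,\tilde h\in\mathbb R^m. \tag{9}
$$

By differentiability, the optimizers in $u^\sharp(\xi_0,O)$ and $v_\flat(\zeta_0,O)$ are unique. They are $\bar\xi=\xi_0+p'/k$ and $\bar\zeta=\zeta_0-q'/k$. Set

$$
\bar X=(\bar\xi,O),\quad\bar Y=(\bar\zeta,O),\quad r=u(\bar X),\quad s=v(\bar Y),\quad d=|\bar\xi-\bar\zeta| .
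$$

By Lemma 10, $(\bar X,\bar Y)$ is an $\varepsilon$-maximizer. Also $p'=(\bar\xi-\bar\zeta)/\varepsilon^2+(2a+b)/3$. Hence $\xi_0,\zeta_0=o(1)$ and

$$
r>s,\qquad d=o(\varepsilon),\qquad|p'-q'|\le2\varepsilon,\qquad d\,|p'|=o(1). \tag{10}
$$

Let $\varphi$ be the second-order Taylor polynomial of $u^\sharp(\cdot,O)$ at $\xi_0$, plus $\frac\varepsilon2|\xi-\xi_0|^2$. Let $\psi$ be that of $v_\flat(\cdot,O)$ at $\zeta_0$, minus $\frac\varepsilon2|\zeta-\zeta_0|^2$. By (8), there is $\varrho\in(0,\rho/4)$ such that, on the closed $\varrho$-balls about $\xi_0$ and $\zeta_0$,

$$
W(\xi,\zeta)\le\varphi(\xi)-\psi(\zeta),\qquad
u^\sharp(\xi,O)<\varphi(\xi)\ \ (\xi\ne\xi_0),\qquad
v_\flat(\zeta,O)>\psi(\zeta)\ \ (\zeta\ne\zeta_0).
$$

Define two bounded functions on $\{x\in\mathcal S:x\le\rho\}$:

$$
U(x)=\max_{|\xi-\xi_0|\le\varrho}\{u^\sharp(\xi,x)-\varphi(\xi)\},\qquad
V(x)=\min_{|\zeta-\zeta_0|\le\varrho}\{v_\flat(\zeta,x)-\psi(\zeta)\}.
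$$

The function $U$ is usc and $V$ is lsc. Since $g(x,x)=0$,

$$
U\le V,\qquad U(O)=V(O)=0. \tag{11}
$$

Define the frozen operators

$$
\begin{aligned}
F_i^-(p,\lambda)&=F_i\big(\bar X,r,(p',p),\operatorname{diag}(A+\varepsilon\,\mathrm{Id},\lambda)\big),&
B^-(\mathbf p)&=B(\bar\xi,r,p',\mathbf p-\eta\mathbf 1,A+\varepsilon\,\mathrm{Id}),\\
F_i^+(q,\lambda)&=F_i\big(\bar Y,s,(q',q),\operatorname{diag}(\tilde A-\varepsilon\,\mathrm{Id},\lambda)\big),&
B^+(\mathbf q)&=B(\bar\zeta,s,q',\mathbf q,\tilde A-\varepsilon\,\mathrm{Id}).
\end{aligned}
$$

**Lemma 11.**

*(a) If $\chi\in C^2(\mathcal S)$ and $U-\chi$ has a local maximum at $O$, then either $B^-(\partial\chi)\le0$, or $F_i^-(\chi_i'(0),\chi_i''(0))\le-\eta$ for some $i$.*

*(b) Let $0<x_j\to0$ on edge $i$, with $\liminf U(x_j)\ge0$. Suppose $U-\chi_j$ has a local maximum at $x_j$, with $\chi_j\in C^2$. Then, for large $j$,*

$$
F_i\big(X_j,r_j,(p_j',\chi_j'(x_j)),\operatorname{diag}(A+\varepsilon\,\mathrm{Id},\chi_j''(x_j))\big)\le-\eta,
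$$

*where $X_j$ has normal coordinate $x_j$ and $(X_j,r_j,p_j')\to(\bar X,r,p')$.*

*The symmetric statements hold for $V$, with local minima, $\limsup V(x_j)\le0$, and conclusions "$\ge0$".*

*Proof.* Suppose that $U-\chi$ has a local maximum at $x$, and that
$$U(x)=u(\tilde\xi,x)-\tfrac k2|\xi-\tilde\xi|^2-\varphi(\xi)$$
with $|\xi-\xi_0|<\varrho$ and $|\tilde\xi|<\rho$. Translating $\xi$ and $\tilde\xi$ together shows that
$$(z,y)\mapsto u(z,y)-\varphi(z+\xi-\tilde\xi)-\chi(y)$$
has a local maximum at $(\tilde\xi,x)$. The viscosity inequality for $u$ applies there.

At $x=O$, the only realizing pair is $(\xi_0,\bar\xi)$. This proves (a).

In (b), upper semicontinuity gives $U(x_j)\to0$, and shows that every limit of realizing pairs realizes $U(O)$. So these pairs converge to $(\xi_0,\bar\xi)$ and are eventually interior. The formula for $U(x_j)$ then gives $r_j\to r$. The proof for $V$ is the same. ∎

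## 6. Choice of the slopes and proof of Theorem 1

On edge $i$, let $\underline p_i\le\overline p_i$ be the lower and upper limits of $U(x)/x$ as $x\downarrow0$. Let $\underline q_i\le\overline q_i$ be those of $V(x)/x$. These limits may be infinite. By (11), $\underline p_i\le\underline q_i$.

We will use the following observation.

**(∗)** If $\underline p_i<p<\overline p_i$ and $\Lambda\ge0$, then $U(x)-px+\Lambda x^2$ takes both signs arbitrarily near $0$. Being usc, it has positive local maxima at points $x_j\downarrow0$. Lemma 11(b) applies at these points. The symmetric statement holds for $V$.

### Step 1. Diffusive edges

If $\underline p_i<p<\overline p_i$, then (∗) gives $F_i^-(p,-2\Lambda)\le-\eta$ for every $\Lambda\ge 0$. This contradicts (3). Hence $\overline p_i=\underline p_i\le\underline q_i$.

Lemma 8, with $\kappa=3$ and $x_0=0$, gives $\overline p_i\le C/\varepsilon$ and $\underline q_i\ge-C/\varepsilon$. We can therefore choose real numbers $p_i,q_i$ with

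$$
\overline p_i\le p_i=q_i\le\underline q_i,\qquad|p_i|\le C/\varepsilon. \tag{12}
$$

### Step 2. Coercive edges

Since $\sigma^n=0$ on $\Gamma$, the operators $F_i^\pm$ do not depend on $\lambda$. Put

$$
S_i=\{p:F_i^-(p)\le-\eta\},\qquad T_i=\{q:F_i^+(q)\ge0\}.
$$

By (2), $S_i$ is compact, and $T_i$ is closed and contains all large $q$. Let $K=L/\nu$. We claim that, for small $\varepsilon$,

$$
|p-q|>Kd\,|p|\qquad\text{for all }p\in S_i,\ q\in T_i. \tag{13}
$$

Suppose not, and take $\mu=1+K_1d$ from Lemma 7. By (9),

$$
\mu\operatorname{tr}\big(\sigma'\sigma'^T(\bar X)(A+\varepsilon\,\mathrm{Id})\big)-\operatorname{tr}\big(\sigma'\sigma'^T(\bar Y)(\tilde A-\varepsilon\,\mathrm{Id})\big)\le C(d^2/\varepsilon^2+\varepsilon).
$$

Together with Lemma 7 and (10), this contradicts Lemma 6. So (13) holds. In particular, $S_i\cap T_i=\emptyset$.

Next, $\overline p_i<+\infty$. Otherwise, for each integer $j\ge1$, the function $U(x)-jx$ has a positive maximum on $[0,\rho]$ at some $x_j>0$. Since $U$ is bounded, $x_j\to0$. Lemma 11(b) then contradicts (2).

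Finally, we claim that

$$
\mathbb R\cap[\underline p_i,\overline p_i]\subset S_i,\qquad\mathbb R\cap[\underline q_i,\overline q_i]\subset T_i. \tag{14}
$$

If $\underline p_i<\overline p_i$, the first inclusion follows from (∗) with $\Lambda=0$, since $S_i$ is closed.

It remains to treat the case $U(x)=px+o(x)$ with $p$ finite. Fix $\theta>0$. For small $h$, the function
$$U(x)-px-\theta(x-h)^2/h$$
attains its maximum on $[h/2,3h/2]$ in the interior. The test slope there is within $\theta$ of $p$. The second derivative $2\theta/h$ contributes only $O(h)$ to $F_i$, because $|\sigma^n|\le Lx$. Apply Lemma 11(b) as $h\to0$, and then let $\theta\to0$. This gives $p\in S_i$. The second inclusion is proved in the same way.

### Step 3. Slopes that force the junction condition

We claim:

$$
\begin{aligned}
&B^-(\hat{\mathbf p})\le0&&\text{if }\hat p_i>\overline p_i\text{ for all }i,\text{ and }\hat p_i\notin S_i\text{ on coercive edges};\\
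&B^+(\hat{\mathbf q})\ge0&&\text{if }\hat q_i<\underline q_i\text{ for all }i,\text{ and }\hat q_i\notin T_i\text{ on coercive edges}.
\end{aligned} \tag{15}
$$

For the first line, the function $\chi_i(x)=\hat p_ix-\Lambda x^2$ touches $U$ from above at $O$, for every $\Lambda$. For large $\Lambda$ we have $F_i^-(\hat p_i,-2\Lambda)>-\eta$ on every edge. This follows from (3) on diffusive edges, and from $\hat p_i\notin S_i$ on coercive ones. Lemma 11(a) gives the claim. For the second line, use $\hat q_ix+\Lambda x^2$.

It follows that every $\overline p_i$ is finite. We already know that $\overline p_j<+\infty$ for all $j$. If $\overline p_i=-\infty$, fix the other $\hat p_j$ large and let $\hat p_i\to-\infty$. Since the sets $S_j$ are bounded, (15) applies. But $B^-(\hat{\mathbf p})\to+\infty$ under both (K1) and (K2).

### Step 4. The slopes on coercive edges

By (14) and Step 3, $[\underline p_i,\overline p_i]$ is a bounded interval contained in $S_i$. The number $\underline q_i\ge\underline p_i$ is either $+\infty$ or a point of $T_i$. As $S_i$ and $T_i$ are disjoint, $\underline q_i>\overline p_i$. Define

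$$
q_i=\min\big(T_i\cap[\overline p_i,\infty)\big),\qquad p_i=\max\big(S_i\cap[\overline p_i,q_i]\big).
$$

The open interval $(p_i,q_i)$ meets neither $S_i$ nor $T_i$. Using (13), we have

$$
\overline p_i\le p_i<q_i\le\underline q_i,\qquad q_i-p_i\ge Kd\,|p_i|. \tag{16}
$$

### Step 5. The contradiction

Let $\mathbf p,\mathbf q$ be given by (12) and (16). For small $\theta>0$, (15) applies to $\mathbf p+\theta\mathbf 1$ and to $\mathbf q-\theta\mathbf 1$. Letting $\theta\to0$ gives

$$
B^-(\mathbf p)\le0\le B^+(\mathbf q). \tag{17}
$$

In case (K2), we have $r>s$ and $p_i-\eta<q_i$ for all $i$. Hence $B^-(\mathbf p)>B^+(\mathbf q)$, contradicting (17).

In case (K1), fix $\alpha,\beta$. By (9), the second-order term of $B^+$ exceeds that of $B^-$ by at most $C(d^2/\varepsilon^2+\varepsilon)=o(1)$. By monotonicity, (1) and (10),

$$
H(\bar\zeta,s,q',\mathbf q)-H(\bar\xi,r,p',\mathbf p-\eta\mathbf 1)
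\le-N\nu\eta+\sum_i\big(Ld|p_i|-\nu(q_i-p_i)\big)+o(1).
$$

The terms of the sum from coercive edges are nonpositive by (16). Those from diffusive edges are at most $Cd/\varepsilon=o(1)$ by (12). Taking $\inf_\alpha\sup_\beta$ gives
$$B^+(\mathbf q)\le B^-(\mathbf p)-N\nu\eta+o(1).$$
This contradicts (17) for small $\varepsilon$. Theorem 1 is proved. ∎

## 7. The global theorems

### Proof of Theorem 2

For $\gamma,\kappa>0$, set
$$u_1=u-\gamma-\kappa e^{-x}\ \text{ in case (a)},\qquad u_1=u-\frac\gamma{T-t}-\kappa e^{-x}\ \text{ in case (b)}.$$
In the page inequalities, the term with $\gamma$ gains at least $\lambda\gamma$ or $\gamma/T^2$, and the term with $\kappa$ costs at most $C\kappa$. On $\Gamma$, we have $\partial(\phi+\kappa e^{-x})=\partial\phi-\kappa\mathbf 1$. Also $B$ is nondecreasing in $r$ and, in case (b), in $u_t$. So $u_1$ is $\kappa$-strict when $\kappa/\gamma$ is small.

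By Lemma 5,
$$u_2=u_1-\kappa'(1+|\xi|^2+x^2)^{1/2}$$
is strict when $\kappa'/\kappa$ is small. If $u>v$ somewhere, then for small parameters $u_2-v$ attains a positive maximum inside $\Omega$. This contradicts Theorem 1.

On a finite network, replace $e^{-x}$ by a nonnegative function that is $C^2$ on each edge and equals $e^{-x}$ near each interior vertex. Omit $x^2$ in $u_2$. Since Theorem 1 is local, the same argument applies. ∎

### Proof of Theorem 3

Given $\gamma>0$, choose a time-independent $w\in C^2(J)$ with bounded derivatives, $|w-u_0|\le\gamma$, and $\partial w=0$ on $\Gamma$. To obtain it, first make $u_0$ independent of $x$ near $\Gamma$, and then mollify. Put

$$
w_\gamma^\pm=w\pm\big(\gamma+\gamma e^{-Kx/\gamma}+C_\gamma t\big).
$$

Then $\partial w_\gamma^\pm=\mp K\mathbf 1$. For $K$ large, independently of $C_\gamma\ge0$, we have $B\ge0$ for $w_\gamma^+$ and $B\le0$ for $w_\gamma^-$. For $C_\gamma$ large, the corresponding page inequalities hold as well. So $w_\gamma^+$ is a supersolution and $w_\gamma^-$ is a subsolution.

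The standard proofs of Perron's method and of stability under half-relaxed limits [CIL, §§4 and 6] rest on two facts, and both hold here.

* The operator defining subsolutions is lsc in the point and the test derivatives, and the one defining supersolutions is usc.
* A function in $C^2(J)$ satisfying all the inequalities classically is a viscosity subsolution. This holds because $B$ is nonincreasing in $\mathbf p$ and in the Hessian.

Let $u$ be the supremum of all bounded subsolutions with initial values at most $u_0$. Theorem 2 gives $w_\gamma^-\le u\le w_\gamma^+$ for every $\gamma$. By Perron's method, the envelope $u^*$ is a subsolution and $u_*$ is a supersolution. Both equal $u_0$ at $t=0$. Theorem 2 gives $u^*\le u_*$, and also uniqueness.

After adding $-\delta\Delta u$, every page is diffusive, so the viscous problem has a unique solution. The barriers can be chosen independently of $\delta\le1$. The upper and lower half-relaxed limits are therefore a subsolution and a supersolution with initial value $u_0$. By Theorem 2 they both equal $u$, which gives locally uniform convergence. ∎

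### Proof of Theorem 4

Write $\Sigma$ locally as a graph and flatten it. Since the graph is $C^{2,1}$, we obtain two pages of type (U) and a junction operator of type (K1), with new constants $L,\nu$. Thus Theorem 1 applies at every point of $\Omega$.

Suppose $\max(u-v)>0$, and let $Z\subset\Omega$ be the compact set of maximum points. We show that $Z$ is open, which is impossible.

*Claim.* There are no $X_0\in Z$ and $w$, with $w(X_0)=0$ and $w\le0$ on $Z$ near $X_0$, of either of the following kinds:

1. $X_0\notin\Sigma$, and $w$ is smooth with $Dw(X_0)\ne0$;
2. $X_0\in\Sigma$ and, in flattened coordinates, $w=Kx$ on one page and $w=-x$ on the other, with $K>L/\nu$.

To prove the claim, set
$$\psi=e^{\Lambda w}-2-\gamma|X-X_0|^2 .$$
This function is negative near $X_0$. Adding $\kappa\psi$ to $u$, with $\kappa>0$, increases the page operators by at most
$$\kappa\big(-\nu\Lambda^2e^{\Lambda w}|Dw|^2+C\Lambda e^{\Lambda w}+C\gamma\big).$$
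In case 2 it increases the junction operator by at most $\kappa\big(-\Lambda(\nu K-L)+C\gamma\big)$.

Choose $\Lambda$ large and then $\gamma$ small, so that both bounds are negative near $X_0$. Then $u+\kappa\psi$ is a strict subsolution in a fixed small ball, for every $\kappa>0$. The restriction of $\psi$ to $Z$ has a strict maximum at $X_0$ in this ball. So the maximum points of $u+\kappa\psi-v$ on the closed ball tend to $X_0$ as $\kappa\to0$. This contradicts Theorem 1 and proves the claim.

If $Z\setminus\Sigma$ were not open, there would be a point $c\notin Z$ whose nearest point $X_0\in Z$ lies off $\Sigma$. Then $w=|X_0-c|^2-|X-c|^2$ would contradict case 1. So $Z\setminus\Sigma$ is open.

Now let $X_0\in Z\cap\Sigma$. Each of the two connected local sides of $\Sigma$ is either contained in $Z$ or disjoint from it. If one side were disjoint from $Z$, taking $w=Kx$ on that side would contradict case 2. Since $Z$ is closed, it contains a neighbourhood of $X_0$. Thus $Z$ is open. ∎

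## 8. Scope

Some normal nondegeneracy is necessary. Take $N=2$, $F_1=u-1$, $F_2=u$, and any $B$. The indicator of $J_1$ is a subsolution, and the indicator of $J_1\setminus\Gamma$ is a supersolution. Comparison fails on $\Gamma$.

We do not treat pages whose type changes along $\Gamma$, or Hamiltonians with superlinear growth. On the outer boundary we assume that $u$ and $v$ are ordered, and do not discuss Dirichlet conditions in the relaxed sense.
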